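# A short proof of the lower bound for centered maximal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zbarsky proved that the centered maximal operator of a symmetric convex body in dimension one or two satisfies $\|Mf\|_p\ge(1+\varepsilon)\|f\|_p$ for $1<p<\infty$. We give a direct, elementary proof, which yields an explicit $\varepsilon$ independent of the body. The same argument proves the inequality in dimension $d\ge3$ for $p<d/(d-2)$. This is the exact range for Euclidean balls.

## 1. Introduction

Let $K=-K\subset\mathbb R^d$ be a compact convex set with nonempty interior, and put
$$
A_rf(x)=\frac1{|rK|}\int_{x+rK}f,\qquad Mf=\sup_{r>0}A_r|f| .
$$
Given $1<p<\infty$, we ask whether there is $\varepsilon>0$ such that
$$
\|Mf\|_p\ge(1+\varepsilon)\|f\|_p\qquad\text{for all }f\in L^p(\mathbb R^d).\tag{1}
$$

### Previous results

For the uncentered operator, (1) was proved by Lerner [L] on the line and by Ivanisvili, Jaye and Nazarov [IJN] in all dimensions. For the centered operator it can fail. When $K$ is a Euclidean ball, Korry [K] showed that $M$ has a nonzero fixed point in $L^p$ exactly when $d\ge3$ and $p>d/(d-2)$.

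Ivanisvili and Zbarsky [IZ] proved (1) for $d=1$ and $p<2$, and observed that it holds in any dimension for $p$ close to $1$. They asked for which pairs $(p,d)$ it holds for balls.

The strongest previous result I know is Zbarsky's theorem [Z, Theorem 1]: *if $d\le2$, then (1) holds for every $K$ and every $1<p<\infty$, with $\varepsilon=\varepsilon(K,p)$.* Its proof has four stages.

1. Bounded fixed points of $M$ are constant. This uses mollification, a Taylor expansion and the Liouville theorem for superharmonic functions.
2. Hence the iterates $M^n\mathbf 1_{\delta K}$ converge to $1$, uniformly on $K$.
3. The Besicovitch covering theorem for general norms then gives (1) for a high iterate $M^n$.
4. The $L^p$ maximal theorem transfers the bound from $M^n$ to $M$.

Pérez Lázaro [P] independently proved the case $d=1$, with an explicit constant. That proof also passes through $M^n$, using a recursion for the iterates, the rising sun lemma and the maximal theorem.

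### What is new

We prove Zbarsky's theorem in the following stronger form.

**Theorem 1.** *There is an absolute constant $C$ such that, for $d\in\{1,2\}$, every symmetric convex body $K\subset\mathbb R^d$, every $1<p<\infty$ and every $f\in L^p(\mathbb R^d)$,*
$$
\|Mf\|_p^p\ge\bigl(1+(Cp)^{-p}\bigr)\|f\|_p^p .
$$

The proof, in Section 2, needs none of the four stages above. It rests on Fubini's theorem and the fact that $Mf\ge|f|$ almost everywhere. John's ellipsoid theorem is used only to make the constant independent of $K$. That independence, and a bound in terms of $p$, were left open in [Z, Remark 2].

The idea is as follows. Averaging at a scale $r<1$ flattens peaks of $f$ of total mass about $r^d$. On the other hand, if $Mf$ is close to $f$, this averaging moves a mass of only about $r^2$ times the local mean of $f$. For $d\le2$ we have $r^2\le r^d$, and a good-$\lambda$ inequality results.

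A few more lines, in Section 3, answer the question of [IZ]. To my knowledge this result is also new.

**Theorem 2.** *If $d\ge3$ and $1<p<d/(d-2)$, then (1) holds for every symmetric convex body $K$, with $\varepsilon=\varepsilon(d,p)$. If $d\ge 3$ and $K$ is a Euclidean ball, then (1) fails for every $p\ge d/(d-2)$.*

The general devices are classical: good-$\lambda$ inequalities go back to Burkholder and Gundy, and balls with radius proportional to the distance to the boundary go back to Whitney. The estimate (6) below is borrowed from [IJN, §3]. The separate results on fixed points in [Z] are not used or discussed here.

## 2. Proof of Theorem 1

Balls are open and Euclidean. We write $2B$ for the concentric double of $B$, $\langle h\rangle_E$ for the mean of $h$ over $E$, and $a_+=\max(a,0)$. The dimension is arbitrary until we specify $d\le2$.

Dilating $K$ does not change $M$, so we may assume that
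$$
B(0,\kappa)\subset K\subset\overline{B(0,1)}
$$
for some $\kappa>0$. The constants $C,C_0,C_1$ depend only on $d$ and $\kappa$. Our theorems are invariant under linear changes of variables, and John's theorem [J] says that some linear image of $K$ satisfies these inclusions with $\kappa=d^{-1/2}$. With that choice, the constants depend only on $d$.

We may assume that $f\ge0$. We may also assume that $Mf\in L^p$, since otherwise there is nothing to prove. Set
$$
g=Mf-f\ge0\ \text{ a.e.},\qquad D=\|Mf\|_p^p-\|f\|_p^p,\qquad \theta=\min(1,2/d).
$$
Thus $\theta=1$ in the setting of Theorem 1.

### An estimate on one ball

**Lemma 3.** *For every ball $B$ and all $s,t>0$,*
$$
\langle(f-t-s)_+\rangle_B\le C\,\langle f\rangle_{2B}\left(\frac{\langle(f-t)_+\rangle_{2B}}{s}\right)^{\theta}+C\,\langle g\rangle_{2B}.
$$

*Proof.* Since $M$ commutes with translations and dilations, we may take $B=B(0,1)$. Define $r\ge0$ by
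$$
s\,r^d|K|=\int_{2B}(f-t)_+ .
$$
Because $\min(1,r^2)\le r^{d\theta}$, it suffices to prove
$$
\int_B(f-t-s)_+\le\min(1,r^2)\int_{2B}f+4\int_{2B}g.\tag{2}
$$
This is obvious if $r\ge1$, and the left side vanishes if $r=0$. So let $0<r<1$.

For $x\in B$ we have $x+rK\subset2B$, so the choice of $r$ gives
$$
A_rf(x)\le t+A_r[(f-t)_+](x)\le t+s .
$$
Thus the function $Mf-A_rf$, which is nonnegative everywhere, is at least $(f-t-s)_+$ almost everywhere on $B$.

Let $w(x)=(4-|x|^2)_+$, so that $\mathbf 1_B\le w\le4\cdot\mathbf 1_{2B}$. Since $K$ is symmetric and lies in the closed unit ball,
$$
A_rw(x)\ge\frac1{|K|}\int_K\bigl(4-|x+ry|^2\bigr)\,dy\ge4-|x|^2-r^2 .
$$
Also $A_rw\ge0$. Hence $w-A_rw\le r^2\mathbf 1_{2B}$. By Fubini and the symmetry of $K$, we have $\int wA_rf=\int fA_rw$. Therefore
$$
\int_B(f-t-s)_+\le\int w\,(Mf-A_rf)=\int(w-A_rw)f+\int wg\le r^2\int_{2B}f+4\int_{2B}g .
$$
This is (2). $\square$

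### Averaging over balls

**Lemma 4.** *Let $\Omega\subsetneq\mathbb R^d$ be open, let $\delta(y)=\operatorname{dist}(y,\Omega^c)$, and let $0<c\le\frac12$. For every measurable $h\ge0$,*
$$
3^{-d}\int_\Omega h\le\int_\Omega\langle h\rangle_{B(y,c\delta(y))}\,dy\le3^d\int_\Omega h .
$$

*Proof.* By Fubini the middle term equals $\int_\Omega hk$, where
$$
k(x)=\int_{E_x}\frac{dy}{|B(0,c\delta(y))|},\qquad E_x=\{y:|x-y|<c\delta(y)\}.
$$
Put $a=c\delta(x)/(1+c)$, and recall that $\delta$ is $1$-Lipschitz. If $y\in E_x$, then $|\delta(x)-\delta(y)|<c\delta(y)$, so $a<c\delta(y)<3a$. If $|x-y|<a$, then $c\delta(y)>c(\delta(x)-a)=a$, so $y\in E_x$. Thus $B(x,a)\subset E_x\subset B(x,3a)$, and $3^{-d}\le k(x)\le3^d$. $\square$

### Conclusion

Let $s,t>0$ and $0<\eta\le1$, and take $\Omega=\{Mf>\eta s\}$. This set has finite measure, and it is open because each $A_rf$ is continuous.

For $y\in\Omega$, put $B_y=B(y,\delta(y)/4)$ and let $z$ be a point of $\Omega^c$ nearest to $y$. Then $2B_y\subset z+(2\delta(y)/\kappa)K$, so
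$$
\langle f\rangle_{2B_y}\le(4/\kappa)^dMf(z)\le(4/\kappa)^d\eta s .
$$
Lemma 3 now gives
$$
\langle(f-t-s)_+\rangle_{B_y}\le C\eta\,s^{1-\theta}\langle(f-t)_+\rangle_{2B_y}^{\theta}+C\langle g\rangle_{2B_y}.\tag{3}
$$

Now let $d\le2$, so that $\theta=1$. Integrate (3) over $y\in\Omega$, and apply Lemma 4 with $c=\frac14$ on the left and $c=\frac12$ on the right. Outside $\Omega$ we have $f\le Mf\le s$ almost everywhere, so $(f-t-s)_+$ vanishes there. Writing $J(t)=\int_{\mathbb R^d}(f-t)_+$, we obtain, with some $C_0\ge1$,
$$
J(t+s)\le C_0\eta\,J(t)+C_0\int_{\{Mf>\eta s\}}g.\tag{4}
$$

It remains to integrate in $s$. By Fubini, for $a>0$,
$$
\int_0^\infty(p-1)s^{p-2}J(as)\,ds=\frac{a^{1-p}}p\,\|f\|_p^p,\tag{5}
$$
and, since $Mf\ge f$,
$$
\int_0^\infty(p-1)s^{p-2}\Bigl(\int_{\{Mf>\eta s\}}g\Bigr)ds=\eta^{1-p}\int(Mf)^{p-1}(Mf-f)\le\eta^{1-p}D.\tag{6}
$$
Take $t=ps$ and $\eta=1/(4C_0)$ in (4). Then (5) and (6) give
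$$
\frac1p\Bigl((p+1)^{1-p}-\frac14\,p^{1-p}\Bigr)\|f\|_p^p\le\frac14\,(4C_0)^pD .
$$
Since $(1+1/p)^{p-1}<3$, the left side is at least $\frac1{12}p^{-p}\|f\|_p^p$. Hence $D\ge(12C_0p)^{-p}\|f\|_p^p$, which proves Theorem 1. $\blacksquare$

## 3. Higher dimensions: proof of Theorem 2

Let $d\ge3$, so that $\theta=2/d$, and put $q=1/(1-\theta)=d/(d-2)$.

**The inequality for $p<q$.** For $I\ge0$ and $\sigma>0$,
$$
\eta s^{1-\theta}I^\theta=(\sigma I)^\theta\bigl(\sigma^{1-q}\eta^qs\bigr)^{1-\theta}\le\sigma I+\sigma^{1-q}\eta^qs .
$$
Insert this in (3) with $t=s$, and integrate over $y\in\Omega$ as before. In place of (4) we get
$$
J(2s)\le C_1\sigma J(s)+C_1\sigma^{1-q}\eta^q\,s\,|\{Mf>\eta s\}|+C_1\int_{\{Mf>\eta s\}}g .
$$
Choose $\sigma=2^{-p}/C_1$ and integrate against $(p-1)s^{p-2}\,ds$. We use (5), (6) and
$$
\int_0^\infty(p-1)s^{p-1}|\{Mf>\eta s\}|\,ds\le\eta^{-p}\|Mf\|_p^p .
$$
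The result is
$$
\frac{2^{-p}}p\|f\|_p^p\le C_1\sigma^{1-q}\eta^{q-p}\bigl(\|f\|_p^p+D\bigr)+C_1\eta^{1-p}D .
$$
Let $b=2^{-p-1}/p$. Since $p<q$, we can choose $\eta=\eta(d,p)\in(0,1]$ with $C_1\sigma^{1-q}\eta^{q-p}\le b$. Then $b\|f\|_p^p\le(b+C_1\eta^{1-p})D$, which gives (1).

**Failure for balls when $p\ge q$.** The function $h(x)=\min(1,|x|^{2-d})$ is continuous and superharmonic, so $Mh=h$. For $p>q$ it belongs to $L^p$, and it is the known counterexample [K, IJN].

For $p=q$, let $f_R=h\mathbf 1_{B(0,R)}$ with $R>1$. Then $Mf_R\le h$ everywhere. Since $\|f_R\|_1\le CR^2$, we also have $Mf_R(x)\le CR^2|x|^{-d}$ for $|x|\ge2R$. Using $q(d-2)=d$, we find
$$
\|Mf_R\|_q^q-\|f_R\|_q^q\le\int_{R\le|x|<2R}|x|^{-d}\,dx+CR^{2q}\int_{|x|\ge2R}|x|^{-dq}\,dx\le C .
$$
On the other hand, $\|f_R\|_q^q\ge\int_{1<|x|<R}|x|^{-d}\,dx\to\infty$ as $R\to\infty$. Hence $\|Mf_R\|_q/\|f_R\|_q\to1$, and (1) fails. $\blacksquare$

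Together, Theorems 1 and 2 show that for Euclidean balls and $1<p<\infty$, inequality (1) holds if and only if $p(d-2)<d$.
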